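\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arctanh}{arctanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\um}{\underline{m}}

\begin{document}

\title[Hierarchical interacting spins at all temperatures]{The hierarchical mean field model of interacting spins at all levels and all temperatures}
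\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai Pra, Formentin and Pelino introduced a hierarchical spin-flip system whose magnetic fields are interacting diffusions. They analyzed two levels at high temperature and conjectured a high temperature limit for $k$ levels. We find the macroscopic limit for every $k$ and all positive values of the parameters. It is governed by an explicit renormalization map on response functions, which we show to preserve concavity even in the presence of hysteresis. At times of order $N^k$ the magnetization is either a continuous function of a Brownian motion or a two-branch hysteresis loop driven by it, and we determine the exact boundary between the two regimes. We also prove the conjecture, after correcting its recursion, on its optimal range of parameters, describe all levels jointly around a macroscopic time, and compute the critical noise strength of the two-level model in the zero-temperature limit.
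\end{abstract}

\maketitle

\section{Motivation}
In a hierarchical mean field system, blocks of different sizes evolve on different timescales, and one looks for a renormalization map that leads from each scale to the next. Dawson and Greven \cite{DG1,DG2} carried out this program for linearly interacting diffusions. Nonlinear interactions are harder, because a block may have several stable states. For the hierarchical Kuramoto model, for instance, the multi-scale limit is formulated in \cite{GHMZ} as a conjecture.

Dai Pra, Formentin and Pelino \cite{DFP} proposed a nonlinear model with $N^k$ ferromagnetic spins, coupled with strength $\beta_d$ at level $d=1,\dots,k$ and driven by linear diffusions. We refer to their statements by the numbering of the arXiv version. For $k=1$ they found a diffusion when $\beta_1<1$ and a diffusion with jumps when $\beta_1>1$. Their main hierarchical result \cite[Theorem 4.10]{DFP} concerns the finite dimensional distributions of the magnetization at times of order $N^2$, for $k=2$ and $\beta_1+\beta_2<1$. Convergence of paths was left open. The case of general $k$ with $\beta_1+\dots+\beta_k<1$ is their Conjecture 4.1. At low temperature, simulations led them to predict a transition between continuous and discontinuous motion, tuned by the noise, at a location they did not determine \cite[Section 4.6]{DFP}. We know of no later progress on these questions.

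In this paper the restrictions on $k$ and on the temperature are both removed. We construct response functions $G_1=\tanh,G_2,\dots,G_k$ and prove that the magnetization at times of order $N^k$ has a limit, which is continuous if $\beta_kG_k'(0)\le1$ and has jumps otherwise (Theorem \ref{thm:main}). Any of the lower levels may be bistable. There is one exception: if the top level is bistable and the initial spins are exactly unbiased, we identify the limit only from the first time the field reaches a threshold of the loop.

The contraction estimates of \cite{DFP} are not available at low temperature, and we rely on monotonicity instead. We bound the output of a block by its static response to the extreme values of its input, and then iterate around the feedback loop. This idea comes from the theory of monotone control systems of Angeli and Sontag \cite{AS1,AS2}. A bistable block then acts as a relay in the sense of hysteresis theory \cite{V}. For a single Curie--Weiss population in a slowly varying field this is well known \cite{BK,C}, and relays with diffusive input were studied in \cite{FMP,DM}. To close the induction we show that the mean output of a relay with Ornstein--Uhlenbeck input is a concave function of the positive bias. This is an inequality of GHS type, and one step of its proof uses the convexity condition of Ellis, Monroe and Newman \cite{EMN}.

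Section \ref{sec:model} defines the model, and Section \ref{sec:ren} studies the renormalization map. Section \ref{sec:hier} contains the limit theorems: the response of a block (Section \ref{sec:resp}), the main theorem (Section \ref{sec:top}), the conjecture (Section \ref{sec:sub}), the joint limit of all levels (Section \ref{sec:multi}) and the zero-temperature threshold (Section \ref{sec:zero}).

\section{Introducing the model}\label{sec:model}
Fix $k\ge1$ and positive constants $\sigma$, $\alpha_1,\dots,\alpha_k$, $\beta_1,\dots,\beta_k$. Put $\alpha_{k+1}:=0$ and
\[
B_d:=\beta_1+\dots+\beta_d,\qquad \bb_d:=\beta_d+\dots+\beta_k .
\]
Each site $i\in V:=\{1,\dots,N\}^k$ carries a spin $\mu_i=\pm1$ and a variable $x_i\in\R$. A \emph{$d$-block} is the set of the $N^d$ sites with prescribed last $k-d$ coordinates. If $b$ is a site or a block, $b(l)$ denotes the $l$-block containing it. A $d$-block $b$ with $d<k$ is one of the $N$ \emph{children} of its \emph{parent} $b^+:=b(d+1)$. We write $m_b$ and $x_b$ for the averages of $\mu_i$ and $x_i$ over $b$. In the block form used in \cite[Section 4]{DFP} for two levels, the dynamics is
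\begin{equation}\label{eq:model}
\begin{cases}
\mu_i\mapsto-\mu_i\quad\text{at rate}\quad 1+\tanh\big[-\mu_i\sum_{d=1}^k\beta_d\,(m_{i(d)}+x_{i(d)})\big],\\[2pt]
dx_i=-\sum_{d=1}^k\alpha_dN^{1-d}\,(x_i-x_{i(d)})\,dt+\sigma\,dW_i,
\end{cases}
\end{equation}
with independent Brownian motions $W_i$. The initial data are independent of the noise, and the $x_i(0)$ are i.i.d.\ standard Gaussian. Whenever a parameter $p$ is mentioned, the $\mu_i(0)$ are i.i.d.\ with $\PP(\mu_i(0)=1)=p$. Otherwise the initial spins are arbitrary.

Set $y_b:=x_b-x_{b^+}$ for $b\ne V$, and $y_V:=x_V$. Starting from the top, define the \emph{external field} $h_b$ and the \emph{internal field} $w_b$ of a $d$-block by
\begin{equation}\label{eq:fields}
h_V:=B_ky_V,\qquad h_b:=w_{b^+}+B_dy_b,\qquad w_b:=\beta_dm_b+h_b .
\end{equation}
Since $x_{i(d)}=\sum_{l\ge d}y_{i(l)}$, the spin $\mu_i$ flips at rate $1-\mu_i\tanh w_{i(1)}$. For a $d$-block $b$, the process $W_b(s):=N^{-d}\sum_{i\in b}W_i(N^ds)$ is a standard Brownian motion. Let
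\begin{equation}\label{eq:OU}
dY_b=-\alpha_{d+1}Y_b\,ds+\sigma\,dW_b,\qquad Y_b(0)=0 .
\end{equation}
The processes $Y_b$ of a given level are i.i.d., and their law does not depend on $N$.

We write \emph{w.h.p.}\ for ``with probability tending to $1$ as $N\to\infty$''. The system is always observed during $[0,N^{k+1}]$, and
\[
t_N:=N^{-1/2},\qquad \vartheta:=N^{-2/3}.
\]
The map $(\mu,x)\mapsto(-\mu,-x)$ preserves the dynamics, so every lower bound proved below has a \emph{mirror} upper bound. The next lemma extends the decomposition in \cite[Lemma 4.11]{DFP}.

\begin{lem}\label{lem:gauss}
W.h.p., for all $d$, all $d$-blocks $b$ and all $s,s'\in[0,N^{k+1}]$ with $|s-s'|\le t_N$,
\[
|y_b(N^ds)-Y_b(s)|\le N^{-1/5},\qquad |Y_b(s)-Y_b(s')|\le N^{-1/5}.
\]
Moreover, the families $(y_b)$ belonging to different levels are independent.
\end{lem}
\begin{proof}
For $d=k$ the first difference equals $x_V(0)$. For $d<k$, averaging \eqref{eq:model} shows that $z(s):=y_b(N^ds)$ solves $dz=-a_Nz\,ds+\sigma\,d(W_b-\overline W)$. Here $a_N=\sum_{l>d}\alpha_lN^{d+1-l}=\alpha_{d+1}+O(1/N)$, and $\overline W$ is the average of $W_{b'}$ over the children $b'$ of $b^+$. Hence
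\[
z(s)-Y_b(s)=e^{-a_Ns}y_b(0)-(a_N-\alpha_{d+1})\int_0^se^{-a_N(s-r)}Y_b(r)\,dr-\sigma\int_0^se^{-a_N(s-r)}d\overline W(r).
\]
The Gaussian variable $y_b(0)$ has variance at most $1/N$, and the last term is $N^{-1/2}$ times an Ornstein--Uhlenbeck process. Both estimates now follow from Gaussian tail bounds and a union bound over polynomially many blocks and time intervals. Finally, the levels are the images of $x$ under mutually orthogonal projections that commute with the drift, while the noise and the initial law are isotropic Gaussian. This gives the independence.
\end{proof}

\section{Renormalization theory}\label{sec:ren}
\subsection{The renormalization map}
The following picture motivates the definitions. If $w_b$ is frozen at a value $w$, the magnetization of a $d$-block should relax, in a time of order $N^{d-1}$, to some value $G_d(w)$. By \eqref{eq:fields}, the equilibria in an external field $h$ then solve $w-\beta_dG_d(w)=h$. The field $h_b$ moves on the slower scale $N^d$, so the block follows a stable branch of equilibria until that branch ends. Averaging over the children of a $(d+1)$-block produces $G_{d+1}$.

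Let $\cS$ be the class of odd, nondecreasing, real analytic functions $G$ that are concave on $[0,\infty)$ and satisfy $G(+\infty)=1$. By analyticity, $G'$ is positive and strictly decreasing on $[0,\infty)$. Given $G\in\cS$ and $\beta>0$, put
\[
\Phi(w):=w-\beta G(w).
\]
If $\beta G'(0)>1$, let $w^*>0$ solve $\beta G'(w^*)=1$. Otherwise let $w^*:=0$. The \emph{threshold} $c:=-\Phi(w^*)$ is positive in the first case and zero in the second. The function $\Phi$ decreases on $[-w^*,w^*]$ and maps $[w^*,\infty)$ increasingly onto $[-c,\infty)$. The two stable branches are defined by
\[
F^+(\Phi(w)):=G(w)\quad(w\ge w^*),\qquad F^-(h):=-F^+(-h)\quad(h\le c).
\]
The branch $F^+$ is continuous and increasing, from $F^+(-c)=G(w^*)\ge0$ to $1$. It is concave, because its derivative at $\Phi(w)$ is $G'(w)/(1-\beta G'(w))$. When $c=0$ the branches join into one continuous odd function $F$, and $F(h)$ is the unique solution of $m=G(\beta m+h)$.

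Let $g$ be a continuous function on $[r,\infty)$ and let $\iota\in\{-,+\}$. The \emph{state} of the relay at time $t\ge r$ is the sign of $g$ at the last time in $[r,t]$ at which $|g|\ge c$. If there is no such time, the state is $\iota$. The \emph{output} is
\[
\cR^\iota_r[g](t):=F^{\,\text{state at time }t}(g(t)).
\]
For $c=0$ this is just $F(g(t))$. If $g$ is defined on $\R$ and $|g|\ge c$ at arbitrarily negative times, we may take $r=-\infty$, and we then write $\cR[g]$. It is immediate that the output is nondecreasing in $g$ and $\iota$, that $\cR_r^-[-g]=-\cR_r^+[g]$, and that $\cR^+_r[g](t)\le\cR^+_{r'}[g](t)$ for $r\le r'\le t$.

We attach a subscript $d$ to the objects built from $(G_d,\beta_d)$, and omit it when the level is clear. For $d<k$, let $\overline Y_d$ be a stationary solution on $\R$ of the equation in \eqref{eq:OU}. The renormalization map is
\begin{equation}\label{eq:ren}
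G_1:=\tanh,\qquad G_{d+1}(v):=\E\,\cR_d\big[v+B_d\overline Y_d\big](0),\qquad \chi_d:=G_d'(0).
\end{equation}

\begin{thm}[Shape of the response functions]\label{thm:ren}
The recursion \eqref{eq:ren} is well defined, and $G_d\in\cS$ for all $d\le k$. Let $d<k$ and $\varsigma_d^2:=B_d^2\sigma^2/(2\alpha_{d+1})$. Under $\PP_v$, let $h\sim\mathcal N(v,\varsigma_d^2)$, and let $z$ be independent of $h$ with density proportional to $e^{(z-v)^2/2\varsigma_d^2}$ on $[-c_d,c_d]$ ($z=0$ if $c_d=0$). Then
\begin{equation}\label{eq:explicit}
G_{d+1}(v)=\E_v\big[F_d^{\sign(h-z)}(h)\big],\qquad
\chi_{d+1}=\varsigma_d^{-2}\,\E_0\big|(h-z)F_d^{\sign(h-z)}(h)\big| .
\end{equation}
Moreover, $\bb_d\chi_d\le1$ implies $\bb_{d+1}\chi_{d+1}\le1$.
\end{thm}

\subsection{The concavity argument}
We begin with a classical fact. Let $f$ be bounded, continuous, odd, nondecreasing, and concave on $[0,\infty)$, and let $\xi$ be a centered Gaussian variable. Then
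\begin{equation}\label{eq:smooth}
v\mapsto\E f(v+\xi)\ \text{ is concave on }[0,\infty),\qquad \E f(v+\xi)\le f(v)\ \text{ for }v\ge0 .
\end{equation}
The first claim holds because $f'$ is a mixture of indicators of intervals $[-a,a]$, and $\PP(|v+\xi|\le a)$ is nonincreasing in $v\ge0$. The second follows from $f(v+u)+f(v-u)\le2f(v)$.

This will settle the case $c=0$. For $c>0$ we need two lemmas, in which the units are chosen so that $\varsigma=1$ and the bias is called $H$. Let $\gamma$ be the standard Gaussian density. Under $\PP_H$, the pair $(h,z)$ and the difference $u=h-z$ have densities
\begin{equation}\label{eq:dens}
\frac{\gamma(h)\,e^{z^2/2}\,e^{H(h-z)}}{Z(H)}\quad(|z|\le c),\qquad\frac{\nu(u)\,e^{Hu}}{Z(H)},
\end{equation}
where $Z(H):=\int_{H-c}^{H+c}e^{r^2/2}dr$ and $\nu(u):=2\gamma(u)\sinh(cu)/u$. Fix $H>0$ and set
\[
\theta:=cH,\quad \tau:=\theta\coth\theta,\quad\lambda:=\theta\tanh\theta,\quad\eta:=H^2,\quad a:=\frac{HZ'(H)}{Z(H)},\quad q:=a(2a-\eta-\tau).
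\]
Since $Z'(H)=2e^{(H^2+c^2)/2}\sinh(cH)$, we have $Z''=(H+c\coth cH)Z'$. Therefore
\begin{equation}\label{eq:psi}
\frac{\partial^2}{\partial H^2}\frac{\sinh(Hu)}{Z(H)}=\frac{\psi(Hu)}{H^2Z(H)},\qquad \psi(x):=\rho(x)\sinh x,\quad \rho(x):=x^2+q-2ax\coth x .
\end{equation}
By their partial fraction expansions, $x\coth x$ and $x\tanh x$ are concave functions of $x^2$. In particular, $\rho$ is a convex function of $x^2$.

\begin{lem}\label{lem:psi}
At least one of the following holds.
\begin{itemize}
\item[(I)] $\rho\le0$ on $[0,\theta]$.
\item[(II)] $q>0$, and for some $x_1\in[0,\theta]$ the function $\psi$ is nonnegative on $[0,x_1]$, and nonpositive and nonincreasing on $(x_1,\theta]$.
\end{itemize}
\end{lem}
\begin{proof}
We have $Z(H)=2e^{H^2/2}\int_0^ce^{r^2/2}\cosh(Hr)\,dr$. So $a-\eta$ is the mean of the increasing function $Hr\tanh(Hr)$ for the weight $e^{r^2/2}\cosh(Hr)$ on $[0,c]$. Removing the increasing factor $e^{r^2/2}$ lowers this mean to $\tau-1$. Thus
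\begin{equation}\label{eq:a}
\tau-1\le a-\eta\le\lambda .
\end{equation}
Put $\kappa:=\tau-\lambda=2\theta/\sinh2\theta\in(0,1)$, and note that $\tau\lambda=\theta^2$ and $\tau>1$. At $x=\theta$ we have $x(x\coth x)'=\tau-\tau^2+\theta^2=\tau(1-\kappa)$. By concavity in $x^2$ this is at most $2(\tau-1)$, that is,
\begin{equation}\label{eq:wilker}
\theta^2\le(\tau-1)(\tau+2).
\end{equation}
With $\zeta:=2a-\eta$, we have $\rho(0)=a(\zeta-\tau-2)$ and $\rho(\theta)=\theta^2-a(3\tau-\zeta)$.

\emph{Case 1: $\zeta\le\tau+2$.} By \eqref{eq:a}, $\zeta\ge2\tau-2$. The concave function $\zeta(3\tau-\zeta)/2$ equals $(\tau-1)(\tau+2)$ both at $2\tau-2$ and at $\tau+2$. Since $a\ge\zeta/2$, \eqref{eq:wilker} gives $\rho(\theta)\le0$. Also $\rho(0)\le0$, and (I) follows by convexity.

In the remaining cases $\zeta>\tau+2$, so that $\rho(0)>0$, $q>0$ and $a>1$.

\emph{Case 2: $\zeta>\tau+2$ and $a\ge\tau+2$.} Then
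\[
\tfrac12\theta\rho'(\theta)=\tau\big[\tau-\kappa-a(1-\kappa)\big]\le\tau\big[\kappa(\tau+1)-2\big]\le0,
\]
because $\kappa\le(1+2\theta^2/3)^{-1}$ and $\tau\le1+\theta^2/3$. By convexity, $\rho$ is nonincreasing on $[0,\theta]$, and (II) follows.

\emph{Case 3: $\zeta>\tau+2$ and $a<\tau+2$.} The function
\[
\psi'(x)/\cosh x=x^2+\rho(0)-2(a-1)x\tanh x
\]
is convex in $x^2$ and positive at $0$. Since $2a>\tau+2$, \eqref{eq:a} shows that its value at $\theta$ is
\[
(a-\lambda)(2a-\tau-2)-a\eta\le\eta(a-\tau-2)<0 .
\]
Hence on $[0,\theta]$ the function $\psi$ first increases from $\psi(0)=0$ and then decreases. This gives (II).
\end{proof}

For $t\ge-c$ define
\[
A_t(H):=\PP_H(h>z,\ h>t)-\PP_H(h<z,\ h<-t),
\]
and for $t\ge0$ define $\Gamma_t(H):=\PP_H(h>t)-\PP_H(h<-t)$. Note that $A_{-c}=1-2\PP_H(h<z)$. Adding up the probabilities, one finds
\begin{equation}\label{eq:refl}
A_t+A_{-t}=A_{-c}+\Gamma_t\quad(0\le t\le c),\qquad A_t=\Gamma_t\quad(t\ge c).
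\end{equation}

\begin{lem}\label{lem:A}
For every $t\in[-c,0]$, the function $A_t$ is concave on $[0,\infty)$.
\end{lem}
\begin{proof}
Fix $H>0$. We treat $t=-c$, then $t=0$, and then the values in between.

In case (II) of Lemma \ref{lem:psi} we have $q>0$, so
\[
A_{-c}''(H)=-\frac{2}{H^2Z(H)}\int_0^\infty\nu(u)e^{-Hu}\big(H^2u^2+2aHu+q\big)\,du\le0 .
\]
In case (I) we use \eqref{eq:psi}, by which $A_{-c}''(H)$ is a positive multiple of $\int_0^\infty\nu(u)\psi(Hu)\,du$. There is $u_0\ge c$ such that $\psi(Hu)\le0$ for $0\le u\le u_0$ and $\psi(Hu)\ge0$ for $u\ge u_0$. Let
\[
D(u):=-\nu'(u)/\nu(u)=u-c\,\mathcal L(cu),\qquad \mathcal L(x):=\coth x-1/x .
\]
The Langevin function $\mathcal L$ is less than $1$, and it is concave on $[0,\infty)$ by the classical inequality $\cosh x\le(\sinh x/x)^3$. So $D$ is convex on $[0,\infty)$, which is the condition of \cite{EMN}, and $D(0)=0<D(u_0)$. It follows that $(D(u_0)-D(u))\psi(Hu)\le0$ for all $u>0$. Integration by parts gives, for every $H$,
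\[
\frac{2}{Z(H)}\int_0^\infty D(u)\nu(u)\sinh(Hu)\,du=H .
\]
Differentiating twice, we get $\int_0^\infty D(u)\nu(u)\psi(Hu)\,du=0$. Hence $D(u_0)\int_0^\infty\nu(u)\psi(Hu)\,du\le0$. So $A_{-c}''(H)\le0$ in both cases.

By \eqref{eq:refl}, $2A_0=A_{-c}+\Gamma_0$, and $\Gamma_0(H)=\erf(H/\sqrt2)$ is concave on $[0,\infty)$. So $A_0''(H)\le0$.

For general $t$, \eqref{eq:dens}, \eqref{eq:psi} and the symmetry $(h,z,H)\mapsto-(h,z,H)$ give
\[
A_t''(H)=\frac{2}{H^2Z(H)}\int_t^\infty\gamma(h)Q(h)\,dh,\qquad Q(h):=\int_{-c}^{h\wedge c}e^{z^2/2}\psi(H(h-z))\,dz .
\]
We claim that for some $h_1\in[-c,0]$ we have $Q\ge0$ on $(-c,h_1)$ and $Q\le0$ on $(h_1,0)$. In case (I), take $h_1=-c$. In case (II), put $u_1:=x_1/H$. Then $Q(h)\ge0$ for $h\le u_1-c$, while for $u_1-c<h\le0$
\[
Q(h)=\int_0^{u_1}e^{(h-u)^2/2}\psi(Hu)\,du+\int_{-c}^{h-u_1}e^{z^2/2}\psi(H(h-z))\,dz .
\]
The first term is nonincreasing in $h$ because $h-u\le0$. The second is nonincreasing because $\psi$ is nonpositive and nonincreasing on $(x_1,\theta]$. This proves the claim. Consequently, on $[-c,0]$ the map $t\mapsto A_t''(H)$ is first nonincreasing and then nondecreasing. It is therefore at most $\max\{A_{-c}''(H),A_0''(H)\}\le0$.
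\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ren}]
Clearly $\tanh\in\cS$. Suppose $G_d\in\cS$. The stationary input $v+B_d\overline Y_d$ is reversible and has scale density $e^{(z-v)^2/2\varsigma^2}$. Given that it equals $h\in(-c,c)$ at time $0$, the state is $+$ exactly when the time-reversed path reaches $c$ before $-c$. This event has probability $\PP_v(z<h)$, which proves the first formula in \eqref{eq:explicit}. The laws $\PP_v$ form an exponential family with statistic $(h-z)/\varsigma^2$. This gives the second formula and the analyticity of $G_{d+1}$. By the properties of the relay, $G_{d+1}$ is odd, nondecreasing, and tends to $1$ at $+\infty$.

If $c=0$, concavity is \eqref{eq:smooth}. If $c>0$, rescale so that $\varsigma=1$, and let $\phi:=(F^+)'$. This function is nonnegative, nonincreasing and integrable on $(-c,\infty)$. By \eqref{eq:refl},
\begin{align*}
G_{d+1}&=F^+(-c)A_{-c}+\int_{-c}^\infty\phi(t)A_t\,dt\\
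&=\Big(F^+(-c)+\int_0^c\phi(t)\,dt\Big)A_{-c}+\int_0^c\big(\phi(-t)-\phi(t)\big)A_{-t}\,dt+\int_0^\infty\phi(t)\Gamma_t\,dt .
\end{align*}
The first two terms are concave on $[0,\infty)$ by Lemma \ref{lem:A}, since their coefficients are nonnegative. The third is concave by \eqref{eq:smooth}, applied to $f(h)=\sign(h)\int_0^{|h|}\phi$. Thus $G_{d+1}\in\cS$.

Finally, let $\bb_d\chi_d\le1$. Then $\beta_d\chi_d<1$, and \eqref{eq:smooth} gives
\[
\chi_{d+1}\le F_d'(0)=\frac{\chi_d}{1-\beta_d\chi_d}\le\frac1{\bb_{d+1}} .\qedhere
\]
\end{proof}

\subsection{Relaxation of the relay}
Fix $d<k$, and let $Y$ solve $dY=-\alpha_{d+1}Y\,ds+\sigma\,dW$. Unless otherwise stated, $Y(0)=0$.

\begin{lem}\label{lem:forget}
There is $C$ such that, if $Y(0)=y$, then for all $v$, $\iota$ and $t\ge0$
\[
\big|\E\,\cR_0^\iota[v+B_dY](t)-G_{d+1}(v)\big|\le C(1+|y|)e^{-t/C}.
\]
\end{lem}
\begin{proof}
Couple $Y$ and $\overline Y_d$ so that they agree from time $t/2$ on, except with probability at most $C(1+|y|)e^{-\alpha_{d+1}t/2}$. When they agree, the two outputs at time $t$ coincide unless $|v+B_d\overline Y_d|<c$ throughout $[t/2,t]$. The conditional probability of lying in $(-c,c)$ one unit of time later is bounded away from $1$, uniformly in $v$ and in the starting point. So the last event has exponentially small probability.
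\end{proof}

The next lemma will show that an initial bias survives while the diffusions spread out. Put
\begin{equation}\label{eq:f}
f_t(v):=\E\,\cR_0^+[v+B_dY](t).
\end{equation}

\begin{lem}\label{lem:trans}
If $\bb_{d+1}\chi_{d+1}>1$, then $\bb_{d+1}\inf_{t\ge0}f_t(v)>v$ for all sufficiently small $v>0$.
\end{lem}
\begin{proof}
The variable $\overline Y_d(0)$ is distributed as $Y(t)$ plus an independent centered Gaussian. If $c=0$, then \eqref{eq:smooth} gives $f_t\ge G_{d+1}$ on $[0,\infty)$, which is enough.

Let $c>0$. By monotonicity and symmetry, for $v\ge0$
\begin{equation}\label{eq:f0}
f_t(v)\ge f_t(0)=\tfrac12\E\big(\cR_0^+[B_dY](t)-\cR_0^-[B_dY](t)\big)\ge F^+(-c)\,\PP\Big(\sup_{[0,t]}|B_dY|<c\Big)>0 .
\end{equation}
For $v\in[0,1]$, let $\tilde f_t(v)\le f_t(v)$ be defined as in \eqref{eq:f}, but with $Y(0)=-v/B_d$. The input is then an Ornstein--Uhlenbeck process started at $0$ with the additional drift $\alpha_{d+1}v$. Differentiating the Girsanov density twice gives $|\tilde f_t''|\le2\alpha_{d+1}^2t/(B_d\sigma)^2$. Together with Lemma \ref{lem:forget}, this shows that $u_t:=\tilde f_t-G_{d+1}$ satisfies $|u_t|\le C'e^{-t/C}$ and $|u_t''|\le C'(1+t)$ on $[0,1]$. Taylor's formula with increment $t^{-2}$ yields $\sup_{[0,1/2]}|u_t'|\to0$ as $t\to\infty$. Also $u_t(0)=f_t(0)\ge0$.

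Choose $\kappa>0$ with $\bb_{d+1}(\chi_{d+1}-\kappa)>1$. There is $T_0$ such that $f_t(v)\ge G_{d+1}(v)-\kappa v$ for $t\ge T_0$ and $v\in[0,1/2]$. For $t\le T_0$, \eqref{eq:f0} bounds $f_t(v)$ below by a positive constant. The lemma follows.
\end{proof}

\section{The hierarchical model}\label{sec:hier}
\subsection{The response of a block}\label{sec:resp}
All the limit theorems rest on the following estimate. It holds pathwise on a single event, so the dependence of $w_b$ on the spins of $b$ causes no difficulty.

\begin{thm}[Response at level $d$]\label{thm:resp}
For every $d\le k$ and $\eps>0$ there is $K$ such that, with $\ell:=KN^{d-1}$, w.h.p.\ all $d$-blocks $b$ satisfy
\[
G_d\Big(\inf_{[t-\ell,t]}w_b\Big)-\eps\ \le\ m_b(t)\ \le\ G_d\Big(\sup_{[t-\ell,t]}w_b\Big)+\eps\qquad\text{for all }t\in[\ell,N^{k+1}].
\]
\end{thm}

The proof is by induction on $d$ and uses three lemmas, of which the first two are deterministic. Fix $G\in\cS$, $\beta>0$, $\delta>0$, $\ell>0$ and
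\[
0<\eps\le\min\Big\{\delta,\ \frac{\delta}{2\beta(1+G'(0))}\Big\}.
\]
A triple $(m,h,w)$ of c\`adl\`ag functions on a time interval starting at $0$ is \emph{admissible} if $|m|\le1$, $w=\beta m+h$, the jumps of $w$ have size at most $\eps$, and $m(t)\ge G(\inf_{[t-\ell,t]}w)-\eps$ for $t\ge\ell$. The jumps of $w_b$ are $O(1/N)$. So, once Theorem \ref{thm:resp} is known at level $d$, for any fixed $\delta$ all the triples $(m_b,h_b,w_b)$ of that level are w.h.p.\ admissible for $(G_d,\beta_d)$, with $\ell=O(N^{d-1})$.

\begin{lem}[Barriers]\label{lem:barrier}
Let $(m,h,w)$ be admissible, $v\le v'$ and $\ell\le t_0\le t_1$. Suppose that $w\ge v$ on $[t_0-\ell,t_0]$, and that $h\ge\delta+\max_{[v,v']}\Phi$ on $[t_0,t_1]$. Then $w\ge v$ on $[t_0,t_1]$, and $w\ge v'$ on $[t_0+n\ell,t_1]$ for every integer $n\ge2(v'-v)/\delta$.
\end{lem}
\begin{proof}
Let $u\in[v,v']$ and $t\in[t_0,t_1]$. If $w\ge u-\eps$ on $[t-\ell,t]$, then
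\begin{equation}\label{eq:gain}
w(t)\ge\beta\big(G(u)-G'(0)\eps-\eps\big)+\Phi(u)+\delta\ge u+\delta/2 .
\end{equation}
Suppose $w<v$ somewhere in $[t_0,t_1]$, and let $t$ be the infimum of such times. Then $w(t)\le v$ and $w\ge v-\eps$ on $[t-\ell,t]$, which contradicts \eqref{eq:gain}. So $w\ge v$ on $[t_0-\ell,t_1]$. By \eqref{eq:gain} and induction on $j$, we get $w\ge\min\{v+j\delta/2,v'\}$ on $[t_0+(j-1)\ell,t_1]$.
\end{proof}

\begin{lem}[Comparison with the relay]\label{lem:track}
Let $(m,h,w)$ be admissible, $L:=\lceil4\beta/\delta\rceil+2$ and $L\ell\le t_0\le t_1$. Let $g$ be continuous on $[t_0-L\ell,t_1]$, with oscillation at most $\delta$ on subintervals of length $L\ell$, and suppose that $h\ge g+2\delta$ on $[t_0-L\ell,t_1]$. Then
\[
m\ge\cR^-_{t_0}[g]-\delta\quad\text{on }[t_0,t_1].
\]
If moreover $w\ge w^*$ on $[t_0-L\ell,t_0]$, the same holds with $\cR^+_{t_0}$.
\end{lem}
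\begin{proof}
Fix $t\in[t_0,t_1]$, and let $I:=[t-L\ell,t]$ and $\bar g:=\max_Ig$. On $I$ we have $h\ge\bar g+\delta$, and hence $w\ge\bar g-\beta$. Write the output at time $t$ as $G(v')$, so that $\Phi(v')=g(t)$ and $v'\le\bar g+\beta$. By admissibility, it suffices to prove
\begin{equation}\label{eq:goal}
w\ge v'\quad\text{on }[t-\ell,t].
\end{equation}
For this it is enough to find $v\ge\bar g-\beta$ such that $w\ge v$ on $I$ and $\Phi\le\bar g$ on $[v,v']$. Indeed, either $v\ge v'$, or Lemma \ref{lem:barrier} applies on $I$ with $n=L-2$.

If the state at time $t$ is $-$, or if $\bar g\ge c$, then $\Phi\le\bar g$ on all of $(-\infty,v']$, and $v=\bar g-\beta$ works.

Suppose now that the state is $+$ and $\bar g<c$. Then $\Phi\le\bar g$ on $[w^*,v']$, so $v=\max\{w^*,\bar g-\beta\}$ works as soon as $w\ge w^*$ on $I$. There are two possibilities. In the first, there is $r\in[t_0,t]$ with $g(r)\ge c$ and $g>-c$ on $[r,t]$. Then $r<t-L\ell$, and \eqref{eq:goal} at time $r$, which is already proved, gives $w\ge w^*$ on $[r-\ell,r]$. In the second, the relay started in state $+$ and $g>-c$ on $[t_0,t]$. We then put $r:=t_0$, and $w\ge w^*$ on $[r-L\ell,r]$ by hypothesis. In both cases $h\ge\Phi(w^*)+2\delta$ on $[r,t]$. Lemma \ref{lem:barrier}, with both levels equal to $w^*$, gives $w\ge w^*$ on $[r,t]$. Hence $w\ge w^*$ on $I$.
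\end{proof}

\begin{lem}[Averaging over the children]\label{lem:avg}
Assume Theorem \ref{thm:resp} at a level $d<k$, and fix $v\in\R$ and $\delta>0$. W.h.p.\ the following holds for all $(d+1)$-blocks $b$, all $r\le s$ in $\{\vartheta,2\vartheta,\dots\}$ and all $t\in[N^ds,N^d(s+\vartheta)]$. If $w_b\ge v+\delta$ on $[N^d(r-\vartheta),t]$, then
\[
m_b(t)\ge\E\,\cR_r^-[v+B_dY](s)-\delta ,
\]
where the relay and $Y$ are those of level $d$. If moreover $w_{b'}\ge w_d^*$ on $[N^d(r-\vartheta),N^dr]$ for all children $b'$ of $b$, then $m_b(t)\ge f_s(v)-\delta$.
\end{lem}
\begin{proof}
For a child $b'$, let $g(u):=v+B_dY_{b'}(\min\{N^{-d}u,s\})$. By \eqref{eq:fields} and Lemma \ref{lem:gauss}, $h_{b'}\ge g+2\delta/3$ on $[N^d(r-\vartheta),t]$ for large $N$. Since $L\ell=O(N^{d-1})=o(N^d\vartheta)$, Lemma \ref{lem:track} applies with $\delta/3$ in place of $\delta$ and with $t_0=N^dr$. It gives
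\[
m_{b'}(t)\ge\cR_r^\iota[v+B_dY_{b'}](s)-\delta/3,
\]
with $\iota=-$, or with $\iota=+$ under the additional hypothesis. The $N$ outputs on the right are i.i.d.\ and lie in $[-1,1]$. By Hoeffding's inequality \cite{H}, their average falls more than $\delta/3$ below its mean with probability at most $e^{-N\delta^2/18}$. We take a union bound over the polynomially many choices of $(b,r,s,\iota)$. For the last assertion, use also $\cR_r^+\ge\cR_0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resp}]
By symmetry it suffices to prove the lower bound. The function $G_d$ is continuous and increases from $-1$ to $1$, so it suffices to treat finitely many values of the infimum. We therefore fix $v$ and $\eps$, and show that for large $K$, w.h.p., $w_b\ge v$ on $[t-\ell,t]$ implies $m_b(t)\ge G_d(v)-\eps$.

Let $d=1$. Give each site an independent Poisson clock of rate $2$, with independent marks $U$ uniform on $[-1,1]$. At a ring at time $u$, set the spin to $\sign(\tanh w_{i(1)}(u-)-U)$. This realizes the flip rates in \eqref{eq:model}. Fix $\delta>0$, let $r\le s$ be in $\{0,\delta,2\delta,\dots\}$, and define $\zeta_i$ as follows. If clock $i$ rings in $(s,s+\delta]$, then $\zeta_i:=-1$. Otherwise $\zeta_i:=\sign(\tanh v-U)$, where $U$ is its last mark in $(r,s]$, and $\zeta_i:=-1$ if there is no such mark. When $r=0$ and the initial spins are i.i.d., we may use $\mu_i(0)$ in place of this last value $-1$.

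If $t\in[s,s+\delta]$ and $w_b\ge v$ on $[r,t]$, then $\mu_i(t)\ge\zeta_i$ for all $i\in b$. The $\zeta_i$ are i.i.d. By Hoeffding's inequality and a union bound, w.h.p., in all such situations
\begin{equation}\label{eq:level1}
m_b(t)\ge e^{-2(s-r)}m_0+\big(1-e^{-2(s-r)}\big)\tanh v-5\delta ,
\end{equation}
where $m_0=-1$, or $m_0=2p-1$ in the variant with $r=0$. Taking $\delta$ small and $s-r$ large proves the case $d=1$.

Assume the theorem at level $d<k$, and let $b$ be a $(d+1)$-block with $w_b\ge v$ on $[t-KN^d,t]$. Apply Lemma \ref{lem:avg} with $v-\delta$ in place of $v$, choosing the grid points so that $s-r\ge K-3\vartheta$. Since $\sup_r\E|Y(r)|<\infty$, the Markov property and Lemma \ref{lem:forget} give
\[
m_b(t)\ge G_{d+1}(v-\delta)-C'e^{-K/C}-\delta .
\]
It remains to take $\delta$ small and $K$ large.
\end{proof}

\subsection{Dynamics at times of order $N^k$}\label{sec:top}
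Let $M^N(t):=m_V(N^kt)$ and $X(t):=Y_V(t)=x_V(N^kt)-x_V(0)$. For every $N$, the process $X$ is a Brownian motion with variance $\sigma^2t$. Hence the law of the process $M$ below does not depend on $N$.

\begin{thm}[Limit dynamics at order $N^k$]\label{thm:main}
Let $k\ge1$ and $T>0$, and let the parameters $\alpha_d,\beta_d,\sigma>0$ be arbitrary.
\begin{itemize}
\item[(i)] Let $\beta_k\chi_k\le1$ and $M:=F_k(B_kX)$. For any initial spins,
\[
\sup_{t\in[t_N,T]}|M^N(t)-M(t)|\longrightarrow0\quad\text{in probability.}
\]
\item[(ii)] Let $\beta_k\chi_k>1$ and $p\ne\frac12$. Let $M:=\cR_0^\iota[B_kX]$ be the output of the relay of level $k$ with $\iota=\sign(2p-1)$, and let $J$ be its set of jump times. For every $\eps>0$,
\[
\sup\big\{|M^N(t)-M(t)|:\ t\in[t_N,T],\ \operatorname{dist}(t,J)\ge\eps\big\}\longrightarrow0\quad\text{in probability.}
\]
The Hausdorff distance between the graphs of $M^N$ and $M$ over $[t_N,T]$, with jumps filled by vertical segments, also tends to $0$ in probability.
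\item[(iii)] Let $\beta_k\chi_k>1$, and let the initial spins be arbitrary. The conclusions of (ii) hold on $[T_c+\eps,T]$, where $T_c:=\inf\{t:|B_kX(t)|=c_k\}$. On this interval $M$ does not depend on $\iota$.
\end{itemize}
\end{thm}

In (ii), $M$ follows $F_k^+(B_kX)$ until $B_kX$ hits $-c_k$, then follows $F_k^-(B_kX)$ until $B_kX$ hits $c_k$, and so on. Convergence of filled graphs is convergence in Skorokhod's $M_2$ topology \cite{W}. Convergence in the usual $J_1$ topology is impossible here, since the jumps of $M^N$ have size $2N^{-k}$.

To identify $\iota$ we must follow the initial bias through all the faster timescales. Let $\um_d$ be the minimum of $m_b$ over all $d$-blocks. On $[0,N^dt_N]$ the variables $y_b$ of level at least $d$ are uniformly small by Lemma \ref{lem:gauss}, and the magnetizations of higher levels are averages of those of level $d$. Thus w.h.p.
\begin{equation}\label{eq:min}
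w_b\ge\bb_d\,\um_d-O(N^{-1/5})\quad\text{on }[0,N^dt_N],\text{ for all $d$-blocks }b .
\end{equation}

\begin{prop}[Selection of the phase]\label{prop:select}
Let $p>\frac12$ and $\bb_d\chi_d>1$. There is $a_d>0$ such that w.h.p.\ all $d$-blocks satisfy $m_b\ge a_d$ and $w_b\ge w_d^*$ on $[N^d\vartheta,N^dt_N]$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:ren} the hypothesis also holds at all lower levels, so we may argue by induction on $d$. Put $t_0:=0$ if $d=1$, and $t_0:=2N^{d-1}\vartheta$ if $d>1$.

\emph{Step 1: for some $v>0$, w.h.p.\ $\bb_d\um_d\ge v$ on $[t_0,N^dt_N]$.} Let $d>1$, and let $f_s$ be the function \eqref{eq:f} of level $d-1$. By Lemma \ref{lem:trans} there are $v,\kappa>0$ with
\[
v+3\kappa\le\bb_d\min\big\{a_{d-1},\ \inf_sf_s(v)\big\}.
\]
By induction, w.h.p.\ on $[N^{d-1}\vartheta,t_0]$ we have $\bb_d\um_d\ge v+3\kappa$, and all $(d-1)$-blocks have internal field at least $w^*_{d-1}$. Suppose there is a first time $t\in[t_0,N^dt_N]$ with $\bb_d\um_d(t)\le v+2\kappa$. The jumps are $O(1/N)$, so \eqref{eq:min} gives $w_b\ge v+\kappa$ on $[N^{d-1}\vartheta,t]$ for all $d$-blocks. Apply the second part of Lemma \ref{lem:avg} with $r=2\vartheta$ and $\delta<\min\{\kappa,\kappa/\bb_d\}$. It gives $\bb_d\um_d(t)>v+2\kappa$, a contradiction.

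For $d=1$, choose $v,\kappa>0$ with $v+3\kappa\le\bb_1\min\{2p-1,\tanh v\}$. W.h.p.\ $\um_1(0)\ge2p-1-o(1)$, and the same argument applies, with \eqref{eq:level1} for $r=0$ in place of Lemma \ref{lem:avg}.

\emph{Step 2.} The function $\overline\Phi(u):=u-\bb_dG_d(u)$ has a unique positive zero $v_d$, and it is negative on $(0,v_d)$. By strict concavity, $\beta_dG_d'(v_d)\le\bb_dG_d'(v_d)<1$, so $v_d>w_d^*$. Fix $v'\in(w_d^*,v_d)$. Decreasing $v$, we may assume $v<v'$. Choose $\delta\in(0,v/2)$ with $\overline\Phi\le-2\delta$ on $[v/2,v']$. By \eqref{eq:min} and Theorem \ref{thm:resp}, the triple $(\um_d,\,-\delta,\,\bb_d\um_d-\delta)$ is w.h.p.\ admissible for $(G_d,\bb_d)$ on $[0,N^dt_N]$. By Step 1 its last component is at least $v/2$ after time $t_0$. By Lemma \ref{lem:barrier} it is at least $v'$ after time $t_0+O(N^{d-1})=o(N^d\vartheta)$. In view of \eqref{eq:min}, this proves the claim with $a_d=v'/\bb_d$.
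\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $h_V(N^kt)=B_kX(t)+B_kx_V(0)$. Fix $\delta>0$. By Theorem \ref{thm:resp}, Lemma \ref{lem:track} and its mirror, w.h.p.
\begin{equation}\label{eq:sandwich}
\cR^-_{t_N}[B_kX-3\delta]-\delta\ \le\ M^N\ \le\ \cR^+_{t_N}[B_kX+3\delta]+\delta\qquad\text{on }[t_N,T].
\end{equation}
If $\beta_k\chi_k\le1$, then $c_k=0$, and (i) follows from the uniform continuity of $F_k$.

For (ii) we may assume $p>\frac12$. By Proposition \ref{prop:select} with $d=k$, the left side of \eqref{eq:sandwich} holds with $\cR^+_{t_N}$. If $3\delta<c_k$, both inputs w.h.p.\ stay in $(-c_k,c_k)$ up to time $t_N$, so both relays may be started at time $0$.

Almost surely, $J$ is locally finite, $T\notin J$, and $B_kX$ goes strictly beyond the threshold immediately after each time of $J$. Take a compact set of times disjoint from $J$. For small $\delta$, the relays with inputs $B_kX\pm3\delta$ and $B_kX$ are then in the same state on this set. So both bounds in \eqref{eq:sandwich} tend to $M$ uniformly on it as $\delta\to0$. The law of $X$ does not depend on $N$, and the first assertion follows.

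Near a jump time, both bounds stay close to the interval spanned by the jump of $M$. The filled graph of $M^N$ is connected, and it is close to one end of this interval shortly before the jump and to the other end shortly after. This gives the convergence of graphs.

For (iii) we use \eqref{eq:sandwich} as it stands. The input goes strictly beyond a threshold immediately after $T_c$. For small $\delta$, both relays have therefore forgotten their initial state by time $T_c+\eps$, and the same argument applies.
\end{proof}

\subsection{Dynamics at times of order $N^d$: the subcritical case}\label{sec:sub}
We now look at a $d$-block on its own timescale, counted from time $0$. This is the setting of \cite[Conjecture 4.1]{DFP}.

\begin{thm}[Subcritical limit dynamics at order $N^d$]\label{thm:sub}
Let $d\le k$ and $\bb_d\chi_d\le1$. For any initial spins and any $T>0$,
\begin{equation}\label{eq:sub}
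\max_{b}\ \sup_{t\in[t_N,T]}\big|m_b(N^dt)-F_d(B_dY_b(t))\big|\longrightarrow0\quad\text{in probability,}
\end{equation}
where $b$ ranges over all $d$-blocks. If $\beta_1+\dots+\beta_k\le1$, this holds for every $d$, and if in addition $p=\frac12$, it holds with $[0,T]$ in place of $[t_N,T]$.

Conversely, if $\bb_d\chi_d>1$ and $p\ne\frac12$, then \eqref{eq:sub} fails with any continuous odd function in place of $F_d$.
\end{thm}
\begin{proof}
For $d=k$, \eqref{eq:sub} is Theorem \ref{thm:main}(i). Let $d<k$, so that $c_d=0$. A fixed point of $u\mapsto F_d(\bb_{d+1}u)$ solves $u=G_d(\bb_du)$, and hence is $0$. Therefore
\begin{equation}\label{eq:contr}
F_d(\bb_{d+1}u)<u\quad\text{for all }u>0,
\end{equation}
and the sequence $u_0:=1$, $u_{n+1}:=F_d(\bb_{d+1}u_n)$ decreases to $0$.

We claim that for each $n$ and each $\delta>0$, w.h.p.\ $\um_{d+1}\ge-u_n-\delta$ on $[N^dn\vartheta,N^dT]$. This is trivial for $n=0$. If it holds for $n$, then \eqref{eq:min} gives $w_b\ge v+\delta$ on that interval for all $(d+1)$-blocks, with $v:=-\bb_{d+1}(u_n+\delta)-2\delta<0$. Lemma \ref{lem:avg} with $r=(n+1)\vartheta$, together with \eqref{eq:smooth}, gives $\um_{d+1}\ge F_d(v)-\delta$ on $[N^dr,N^dT]$. This bound tends to $-u_{n+1}$ as $\delta\to0$, which proves the claim.

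By the claim and its mirror, all magnetizations of level greater than $d$ tend to $0$ in probability, uniformly on $[N^dt_N/2,N^dT]$. Hence $h_b(N^dt)-B_dY_b(t)\to0$, uniformly in $t\in[t_N/2,T]$ and in the $d$-block $b$. Lemma \ref{lem:track} and its mirror give \eqref{eq:sub}.

If $\beta_1+\dots+\beta_k=\bb_1\chi_1\le1$, then $\bb_d\chi_d\le1$ for all $d$ by Theorem \ref{thm:ren}. Let also $p=\frac12$. We show by induction on $d$ that, for every $v<0$, w.h.p.\ $\bb_d\um_d\ge v$ on $[0,N^dt_N]$. We repeat Step 1 of Proposition \ref{prop:select} with this negative $v$. For $d=1$, the choice of $\kappa$ is possible because $v<\bb_1\tanh v<0$. For $d>1$, the induction hypothesis gives $\um_d\ge-o(1)$ up to time $t_0$, and
\[
v<\bb_dF_{d-1}(v)\le\bb_d\inf_sf_s(v)
\]
by \eqref{eq:contr} and \eqref{eq:smooth}. Since $c_{d-1}=0$, the first part of Lemma \ref{lem:avg} suffices. Together with the mirror bound, this shows that the $d$-block magnetizations vanish uniformly on $[0,N^dt_N]$. So \eqref{eq:sub} extends to $[0,T]$.

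For the converse, Proposition \ref{prop:select} and its mirror keep $m_b(N^dt_N)$ away from $0$, whereas $Y_b(t_N)\to0$.
\end{proof}

\begin{rem}[Comparison with the conjecture]
Let $\beta_1+\dots+\beta_k\le1$, and put $\varphi_d(x,y):=F_d(B_dx+y)$. Then $\varphi_1=\tanh(\beta_1(\varphi_1+x)+y)$, and \eqref{eq:explicit} says that $\varphi_d$ is the unique solution of
\begin{equation}\label{eq:phi}
\varphi_d=\int_\R\varphi_{d-1}\big(z,\beta_d(\varphi_d+x)+y\big)\,\nu_x^{(d-1)}(dz),\qquad\nu_x^{(d-1)}:=\mathcal N\Big(x,\frac{\sigma^2}{2\alpha_d}\Big).
\end{equation}
The limit in \eqref{eq:sub} is $\varphi_d(Y_b(t),0)$. This is \cite[Conjecture 4.1]{DFP}, with two necessary corrections. First, time $0$ must be excluded when $p\ne\frac12$, since $m_b(0)\to2p-1$. Second, the recursion printed there integrates against the average of $\nu_x^{(d-1)}$ over the law of $Y_b(t)$, and so does \cite[Theorem 4.10(i)]{DFP}. For $k=d=2$ that would give an increasing function of $X(t)$ with slope at most $\beta_2\chi_2/(1-\beta_2\chi_2)$ at the origin. The true slope is $(\beta_1+\beta_2)\chi_2/(1-\beta_2\chi_2)$, so the two laws differ. The conditional statement \cite[Theorem 4.10(ii)]{DFP} agrees with \eqref{eq:phi}.
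\end{rem}

\subsection{All levels around a macroscopic time}\label{sec:multi}
Around a time of order $N^k$, every level can be described at any temperature. The limit is a Markov chain running down the hierarchy, analogous to the interaction chain of \cite{DG1,DG2}.

Assume (i) or (ii) of Theorem \ref{thm:main} and fix $t>0$. Let $\mathfrak B$ be a finite family of blocks, with labels independent of $N$, that contains the parent of each of its members other than $V$. To each $d$-block $b\in\mathfrak B\setminus\{V\}$ attach a copy $\overline Y_b$ of $\overline Y_d$. These copies are independent of each other and of $X$. Starting from $w_V^\infty:=\beta_kM(t)+B_kX(t)$, define
\[
m_b^\infty(s):=\cR_d\big[w_{b^+}^\infty+B_d\overline Y_b\big](s),\qquad w_b^\infty:=w_{b^+}^\infty+B_d\overline Y_b(0)+\beta_dm_b^\infty(0).
\]

\begin{thm}[Multi-scale limit]\label{thm:multi}
The processes $(m_b(N^kt+N^ds))_{s\in\R}$, where $b\in\mathfrak B\setminus\{V\}$ and $d$ is the level of $b$, converge to $(m_b^\infty(s))_{s\in\R}$ in finite dimensional distributions. The convergence holds jointly in $b$, and jointly with that of $(X(t),M^N(t))$ to $(X(t),M(t))$.
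\end{thm}

In particular, the children of a block are asymptotically independent given its internal field. This extends the conditional propagation of chaos of \cite[Theorem 4.10(iii)]{DFP}.

\begin{proof}
By Lemma \ref{lem:gauss}, the processes $X$ and $s\mapsto y_b(N^kt+N^ds)$ converge jointly in law, locally uniformly, to $X$ and the $\overline Y_b$. By Skorokhod's representation we may assume that the convergence is almost sure. We prove, by downward induction on the level, that $m_b(N^kt+N^ds)\to m_b^\infty(s)$ for each $s$ if $b\neq V$, and that
\begin{equation}\label{eq:frozen}
\sup_{|s|\le t_N}\big|w_b(N^kt+N^ds)-w_b^\infty\big|\longrightarrow0,
\end{equation}
both in probability. For $b=V$, \eqref{eq:frozen} follows from the proof of Theorem \ref{thm:main}, since $t$ is almost surely not a jump time.

Assume \eqref{eq:frozen} for $b^+$. Then $h_b(N^kt+N^d\,\cdot\,)$ converges in probability, locally uniformly, to $g:=w_{b^+}^\infty+B_d\overline Y_b$. Fix $S,\delta>0$. By Lemma \ref{lem:track} and its mirror, w.h.p.
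\[
\cR^-_{-S}[g-3\delta](s)-\delta\le m_b(N^kt+N^ds)\le\cR^+_{-S}[g+3\delta](s)+\delta\qquad(|s|\le S).
\]
Let $\delta\to0$ and then $S\to\infty$. If $c_d=0$, both bounds clearly tend to $m_b^\infty$. Let $c_d>0$, and recall that $\overline Y_b$ is independent of $w^\infty_{b^+}$. Almost surely, $g$ leaves $[-c_d,c_d]$ at arbitrarily negative times, goes strictly beyond the threshold immediately after each switch, and causes no switch at a given time $s$. So both bounds tend to $m_b^\infty$ uniformly in a neighborhood of $s$, on which $m_b^\infty$ is continuous. This gives the convergence at $s$. The case $s=0$ gives \eqref{eq:frozen} for $b$.
\end{proof}

\subsection{The zero-temperature limit}\label{sec:zero}
Let $k=2$ and $\beta_1=\beta_2=\beta$. By Theorem \ref{thm:main}, the limit at order $N^2$ has jumps exactly when $\beta\chi_2>1$. As $\beta\to\infty$ this criterion takes a closed form. Put
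\[
\Lambda(a):=\frac{\erf(a/\sqrt2)}{\int_0^1e^{a^2(u^2-1)/2}\,du},\qquad a>0 .
\]
The numerator increases from $0$ to $1$ and the denominator decreases from $1$ to $0$. So $\Lambda(a_c)=1$ for exactly one $a_c$. Numerically, $a_c^{-2}\approx0.915$.

\begin{cor}[Critical noise strength]
We have $\lim_{\beta\to\infty}\beta\chi_2=\Lambda(\sqrt{2\alpha_2}/\sigma)$. Hence, for all sufficiently large $\beta$, the limit at order $N^2$ has jumps if $\sigma^2/(2\alpha_2)<a_c^{-2}$, and is continuous if $\sigma^2/(2\alpha_2)>a_c^{-2}$.
\end{cor}
\begin{proof}
Let $a:=\sqrt{2\alpha_2}/\sigma$, so that $\varsigma_1=\beta/a$. With $m^*:=\sqrt{1-1/\beta}$, we have $c_1=\beta m^*-\arctanh m^*$ and $m^*\le|F_1^\pm|\le1$. Thus $c_1/\varsigma_1\to a$, and $|F_1^\pm|\to1$ uniformly. By \eqref{eq:explicit}, and by \eqref{eq:dens} with $c=a$,
\[
\beta\chi_2\longrightarrow\frac{2a}{Z(0)}\int_0^\infty u\,\nu(u)\,du=\frac{a\,e^{a^2/2}\erf(a/\sqrt2)}{\int_0^ae^{r^2/2}\,dr}=\Lambda(a).\qedhere
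\]
\end{proof}

This establishes and locates the transition predicted in \cite[Section 4.6]{DFP}, with the limit $\beta\to\infty$ taken after $N\to\infty$. It is consistent with the simulations reported there, which show jumps for $\sigma^2/(2\alpha_2)=1/6$ and none for $\sigma^2/(2\alpha_2)=25/2$.

\begin{rem}[What remains open]
Two questions about the initial transient are not settled here. If $\beta_k\chi_k>1$ and $p=\frac12$, we expect Theorem \ref{thm:main}(ii) to hold in law with a fair random sign $\iota$, but we have identified the limit only after $T_c$. If $d<k$ and $\bb_d\chi_d>1$, Theorem \ref{thm:multi} describes level $d$ around macroscopic times, but on the initial window $[0,TN^d]$ we have only bounds.
\end{rem}

\end{document}
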